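\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\meas}{meas}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\setlist[enumerate]{label={\textup{(\alph*)}}}

\title{\bf One-dimensional wave equation with set-valued boundary damping:
short proofs of well-posedness, stability, and decay rates}
\author{Claude}
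\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chitour, Marx, and Mazanti described the stability in $L^p$, $p\in[1,+\infty]$,
of the wave equation on $[0,1]$ with boundary condition
$(z_t(t,1),-z_x(t,1))\in\Sigma$ through the orbits $(x_n)$ of a set-valued map
of the real line. We give a shorter proof of their stability theorem, under the
same hypotheses. It rests on the single sequence
$\kappa_n=\sup\abs{x_n}/(1+\abs{x_0})$. For finite $p$, uniform global
asymptotic stability holds if and only if $\kappa_n\to0$, and their necessary
condition and their sufficient condition both follow. We also give short proofs
of their results on well-posedness, on optimal decay rates, on arbitrarily slow
decay under saturation, and on boundary perturbations.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the boundary value problem
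\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
& z_{tt}(t,x)=z_{xx}(t,x), &\qquad& (t,x)\in\R_+\times[0,1],\\
& z(t,0)=0, && t\in\R_+,\\
& (z_t(t,1),-z_x(t,1))\in\Sigma, && t\in\R_+,\\
& z(0,x)=z_0(x),\quad z_t(0,x)=z_1(x), && x\in[0,1],
\end{aligned}
\right.
\end{equation}
for a given set $\Sigma\subset\R^2$. Taking for $\Sigma$ the graph of a function
gives a nonlinear velocity feedback. Other sets describe dry friction, switching,
or a feedback known only up to a sector.

\subsection{Existing results}

Pierre and Vancostenoble \cite{PV} used traveling waves to obtain existence and
strong stability for nonmonotone feedbacks. Vancostenoble and Martinez \cite{VM}
proved the optimality of several decay estimates by means of piecewise constant
Riemann invariants, and asked whether a saturation allows arbitrarily slow decay.
The survey \cite{Alabau} left open the exact rate for the feedback
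$w/(-\ln w)^\alpha$.

Chitour, Marx, and Mazanti \cite{CMM} treated general sets $\Sigma$ and all
$p\in[1,+\infty]$, and answered both questions. Their paper is the closest
earlier work, and we know of no simpler proofs of its results. We cite it with
the numbering of the arXiv version, for comparison only: none of its statements
is used in our proofs.

\subsection{Discrete-time dynamical system}

Let $R(u,v)=(u+v,v-u)/\sqrt2$, and let $S:\R\rightrightarrows\R$ be the
set-valued map with graph $R\Sigma$. A wave that reaches the right endpoint with
amplitude $x$ leaves it with an amplitude in $S(x)$. A solution of
\eqref{eq:wave} is therefore a measurable family of \emph{orbits}, that is, of
real sequences with $x_{n+1}\in S(x_n)$ for all $n$, and its energy is an $L^p$
norm over this family. This point of view comes from \cite{PV,CMM}.

\subsection{Main results}

The result presented in \cite[Section~1.3]{CMM} as the first main one is the
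description of strong and uniform stability by orbits. It consists of
Propositions~32 and~35, Theorems~37 and~40, and Corollary~44 there. All of these
are contained in Theorem~\ref{th:main} below, which is our main theorem.

The simplification is to estimate single orbits before integrating. If
$\kappa_n$ is the best constant in
\[
\abs{x_n}\le\kappa_n(1+\abs{x_0}),
\]
then the triangle inequality transfers this bound to $L^p$. Conversely, a single
pulse of suitable width recovers $\kappa_n$ from any uniform $L^p$ bound. This
yields an exact criterion for uniform stability, which we have not found in the
literature, together with an explicit rate. It removes the decomposition into
infinitely many level sets, the Chebyshev estimates, and the lemma on
$\mathcal{KL}$ majorants used in \cite{CMM}.

The other results announced in the abstract of \cite{CMM} also have short proofs.
\begin{itemize}
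\item In the well-posedness theorem (Theorem~\ref{th:wp}), one application of
Lusin's theorem settles both measurability assertions.
\item The rates of orbits (Proposition~\ref{prop:rates}) come from one
parametrization of the recursion. The logarithmic example
(Theorem~\ref{th:log}) needs one integration and one inversion, with no
induction on the coefficients.
\item Arbitrarily slow decay (Theorem~\ref{th:slow}) follows from a sum of tall
pulses, under a hypothesis weaker than saturation.
\item Input-to-state stability (Theorem~\ref{th:iss}) is proved with explicit
comparison functions. No convex minorant, Jensen inequality, or characterization
theorem from \cite{JW} is needed.
\end{itemize}

Several steps are already elementary in \cite{CMM}, and we keep their ideas.
These are the reduction to orbits, the use of pulses as test solutions, the
arguments for strong stability, and the proof that linear growth is necessary,
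which is classical for superposition operators \cite{AZ}. The characterization
of universal measurability by composition, and the use of distribution functions
to prove it, are due to Kwa\'snicki \cite[Appendix~A]{CMM}; our Lusin argument
is the usual proof that Lebesgue measure is perfect. Summing pulses is the
classical gliding hump method, straightening a recursion by an integral is
classical as well \cite[Chapter~8]{dB}, and the threshold argument in
Section~\ref{sec:iss} is standard in input-to-state stability \cite{JW}. We do
not revisit the complements in \cite{CMM}, such as two damped endpoints or the
sign feedback, and Theorem~\ref{th:decay}(b) has a different form from the
corresponding bound in \cite[Theorem~51]{CMM}.

\subsection{Structure of the paper}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:wp} deals with
well-posedness. The main theorem is proved in Section~\ref{sec:stab}, followed
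by the decay rates. Section~\ref{sec:iss} concerns perturbations, and the
appendix treats the logarithmic example.

\subsection{Notations}

We write $\Y_p=L^p(-1,1)$, with norm $\norm{\cdot}_p$, and set $1/p=0$ when
$p=+\infty$. The indicator of $A$ is $\chi_A$, and $F^{[n]}$ is the $n$-th
iterate of $F$. The relation $a\asymp b$ means that $a/b$ stays between two
positive constants. Class $\mathcal K$ consists of the continuous increasing
functions on $\R_+$ vanishing at $0$, and $\mathcal K_\infty$ of the unbounded
ones. A continuous $\beta(r,t)$ is of class $\mathcal{KL}$ if it is of class
$\mathcal K$ in $r$ and decreases to $0$ in $t$.

A function $\R\to\R$ is \emph{universally measurable} if, for each Borel
probability measure $\nu$, it agrees with a Borel function outside a $\nu$-null
Borel set. By countable additivity, it is enough to test compactly supported
$\nu$.

\section{Description of the model}\label{sec:model}

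\subsection{Equivalent discrete-time dynamical system}

The state space is $\X_p=\{(z_0,z_1)\in W^{1,p}(0,1)\times L^p(0,1):z_0(0)=0\}$.
To $(z_0,z_1)$ we associate $g_0\in\Y_p$ by
\begin{equation}\label{eq:data}
(g_0(-s),g_0(s))=R(z_1(s),-z_0'(s)),\qquad s\in(0,1).
\end{equation}
This is a bijection, and the norm of $\X_p$ used in \cite{CMM} is
$\norm{g_0}_p$.

\begin{definition}
A \emph{solution} of \eqref{eq:wave} in $\X_p$ is a function
\[
z(t,x)=\frac1{\sqrt2}\int_0^{t+x}f+\frac1{\sqrt2}\int_0^{t-x}g,
\qquad f\in L^p_{\rm loc}([0,+\infty)),\quad g\in L^p_{\rm loc}([-1,+\infty)),
\]
that satisfies the boundary and initial conditions almost everywhere. Its
\emph{energy} is $e_p(t)=\norm{(z(t,\cdot),z_t(t,\cdot))}_{\X_p}$.
\end{definition}

\begin{proposition}\label{prop:red}
Through $g_n(s)=g(s+2n)$, the solutions in $\X_p$ with data $(z_0,z_1)$
correspond bijectively to the sequences in $\Y_p$ that start at
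\eqref{eq:data} and satisfy
\begin{equation}\label{eq:iter}
g_{n+1}(s)\in S(g_n(s))\qquad\text{for all $n$ and a.e.\ $s\in(-1,1)$}.
\end{equation}
One has $e_p(t)=\norm{g}_{L^p(t-1,t+1)}$, so that $e_p(2n)=\norm{g_n}_p$. If
$\abs y\le\abs x$ on $R\Sigma$, then $e_p$ is nonincreasing.
\end{proposition}

\begin{proof}
The condition at $x=0$ means that $f=-g$ on $\R_+$. Differentiating $z$ then
gives
\[
R(z_t(t,x),-z_x(t,x))=(g(t-x),g(t+x)).
\]
This is \eqref{eq:data} for $t=0$ and \eqref{eq:iter} for $x=1$, and for fixed
$t$ it gives $e_p(t)$. Moving the window $(t-1,t+1)$ forward by at most $2$
amounts to translating an initial piece of it by $2$. Under the last hypothesis,
$\abs{g(s+2)}\le\abs{g(s)}$ a.e., so the norm does not increase.
\end{proof}

\subsection{Hypotheses on \texorpdfstring{$\Sigma$}{Sigma}}

\begin{definition}
$\Sigma$ is a \emph{damping set} if $(0,0)\in\Sigma$, $uv\ge0$ on $\Sigma$, and
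$R\Sigma$ contains the graph of a universally measurable function.
\end{definition}

Let $(u,v)$ belong to a damping set, and put $(x,y)=R(u,v)$,
$U=\max(\abs u,\abs v)$, and $V=\min(\abs u,\abs v)$. Then
\begin{equation}\label{eq:UV}
\sqrt2\,\abs x=U+V,\qquad \sqrt2\,\abs y=U-V.
\end{equation}
Thus $\abs{x_n}$ is nonincreasing along orbits. Moreover, $S(0)=\{0\}$, and
every finite orbit can be continued.

In the sector conditions, $q\in\mathcal C^1(\R_+,\R_+)$ satisfies $q(0)=0$,
and $0<q(w)<w$ and $\abs{q'(w)}<1$ for $w>0$. It defines a continuous increasing
function $Q$, with $0<Q(x)<x$ for $x>0$, by
\begin{equation}\label{eq:Q}
Q\Bigl(\frac{w+q(w)}{\sqrt2}\Bigr)=\frac{w-q(w)}{\sqrt2},\qquad w\ge0.
\end{equation}

\begin{hypotheses}
The following conditions on a damping set carry the labels of \cite{CMM}. In
each of them, $y$ ranges over $S(x)$.
\begin{itemize}[leftmargin=4em]
\item[(H6)] $\abs y/\abs x\to1$ as $\abs x\to+\infty$, uniformly in $y$.
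\item[(H8)] There are $M\ge1$ and $\theta\in(0,1)$ with
$\abs y\le\theta\abs x$ for $\abs x>M$.
\item[(H9)] There is $r_0>0$ with $\abs y\le Q(\abs x)$ for $\abs x\le r_0$.
\item[(H10)] There is $r_0>0$ with $\abs y\ge Q(\abs x)$ for $\abs x\le r_0$.
\end{itemize}
\end{hypotheses}

By \eqref{eq:UV}, (H6) says that $V/U\to0$ at infinity in $\Sigma$, and (H8)
that $V/U$ stays away from $0$ there. If $w+q(w)=U+V$, then
$Q(\abs x)-\abs y=\sqrt2(w-U)$, which has the sign of $V-q(U)$. Hence (H9) and
(H10) say that $V\ge q(U)$ and $V\le q(U)$, respectively, near the origin.
These are the forms in which \cite{CMM} introduces them.

\section{Existence and uniqueness of solutions in
\texorpdfstring{$\X_p$}{Xp}}\label{sec:wp}

Call $\varphi:\R\to\R$ \emph{$p$-admissible} if
$\abs{\varphi(x)}\le C(1+\abs x)$ for some $C$ when $p<+\infty$, and if it is
bounded on bounded sets when $p=+\infty$. A \emph{selection} of $S$ is a
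function with $\varphi(x)\in S(x)$ for all $x$. The next statement is
\cite[Theorems~20 and~21]{CMM}.

\begin{theorem}\label{th:wp}
Let $\Sigma\subset\R^2$ and $p\in[1,+\infty]$.
\begin{enumerate}
\item If $S$ has a universally measurable $p$-admissible selection, then all
data in $\X_p$ have a solution.
\item If all data in $\X_p$ have a solution, then $S$ has a Lebesgue measurable
selection and a $p$-admissible selection.
\item All data in $\X_p$ have exactly one solution if and only if $R\Sigma$ is
the graph of a universally measurable $p$-admissible function.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $g_{n+1}=\varphi\circ g_n$. This function is measurable, because
$\varphi$ agrees with a Borel function almost everywhere for the law of $g_n$.
It lies in $\Y_p$ by admissibility.

(b) Constant data show that no $S(x)$ is empty. Let $\nu$ be a compactly
supported Borel probability measure. The bounded function
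$g_0(s)=\inf\{x:\nu((-\infty,x])\ge(1+s)/2\}$ has law $\nu$ under $ds/2$. Let
$g_1$ come from a solution. By Lusin's theorem, almost all of $(-1,1)$ is
covered by countably many compact sets $K_j$ on which $(g_0,g_1)$ is continuous
with values in $R\Sigma$. The image $\Gamma_j$ of $K_j$ is compact, so
$x\mapsto\min\{y:(x,y)\in\Gamma_j\}$ is lower semicontinuous on the compact set
$g_0(K_j)$. Using for each $x$ the first available $j$, we obtain
\begin{equation}\label{eq:sel}
\text{a Borel selection of $S$ on $\textstyle\bigcup_j g_0(K_j)$, a Borel set
of $\nu$-measure $1$.}
\end{equation}
Apply this to Lebesgue measure on each $[k,k+1)$ and choose arbitrary values in
$S(x)$ on the remaining null set. This gives a Lebesgue measurable selection.

It remains to see that $\ell(x)=\inf\{\abs y:y\in S(x)\}$ is $p$-admissible,
since some selection is bounded in modulus by $\ell+1$. Suppose it is not. For
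$p<+\infty$, take $x_k$ with $\ell(x_k)\ge4^k(1+\abs{x_k})$ and disjoint
intervals $A_k$ of lengths $(2^k(1+\abs{x_k}))^{-p}$, $k\ge1$. For $p=+\infty$,
take bounded $x_k$ with $\ell(x_k)\ge2^k$ and lengths $2^{-k}$. Then
$g_0=\sum_k x_k\chi_{A_k}$ lies in $\Y_p$, while $\norm{g_1}_p\ge2^k$ for all
$k$, which is impossible.

(c) Sufficiency follows from (a) and \eqref{eq:iter}. Conversely, two points of
$S(x)$ would give two orbits from $x$, hence two solutions with $g_0\equiv x$.
So $S$ is a function. It is $p$-admissible by (b) and universally measurable by
\eqref{eq:sel}.
\end{proof}

\section{Asymptotic behavior}\label{sec:stab}

From now on $\Sigma$ is a damping set, so solutions exist for all data and
all~$p$.

\subsection{Basic definitions}

Equation \eqref{eq:wave} is \emph{strongly stable} in $\X_p$ if $e_p(t)\to0$
for every solution. It is \emph{uniformly globally asymptotically stable}
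(UGAS) if one function $\beta\in\mathcal{KL}$ gives
$e_p(t)\le\beta(e_p(0),t)$ for every solution and every $t\ge0$. With suprema
taken over orbits, set
\[
\omega_n(r)=\sup_{\abs{x_0}\le r}\abs{x_n},\qquad
\kappa_n=\sup\frac{\abs{x_n}}{1+\abs{x_0}},\qquad
\kappa_n^*=\sup\frac{\abs{x_n}}{(1+\abs{x_0})^2}.
\]
All three are finite and nonincreasing in $n$. Orbits converge to zero uniformly
on compact sets exactly when $\omega_n(r)\to0$ for every $r$. We also put
$\rho(r)=\lim_{\eta\downarrow0}\omega_2(r+\eta)$, and call $S^{[2]}$
\emph{strict} if $\abs y<\abs x$ whenever $x\ne0$ and $y\in S^{[2]}(x)$.

\subsection{Real iterated sequences and stability}

\begin{theorem}\label{th:main}
Let $\Sigma$ be a damping set.
\begin{enumerate}
\item For $p<+\infty$, strong stability in $\X_p$ holds if and only if every
orbit tends to $0$.
\item In $\X_\infty$, UGAS, strong stability, and the condition that
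$\omega_n(r)\to0$ for every $r$ are equivalent.
\item For $p<+\infty$, UGAS in $\X_p$ holds if and only if $\kappa_n\to0$. In
particular, it fails under \textup{(H6)}, and it holds under \textup{(H8)} if
\eqref{eq:wave} is UGAS in $\X_\infty$.
\item Let $p\in[1,+\infty]$. Strong stability in $\X_p$ implies that $S^{[2]}$
is strict, and it holds if $\rho(r)<r$ for all $r>0$. If $S^{[2]}$ has a closed
graph, these three properties are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
For a.e.\ $s$, the sequence $(g_n(s))_n$ is an orbit. Write $r=e_p(0)$ and
$n=\floor{t/2}$. Since $e_p(t)\le\norm{g_n}_p$ and $\norm{1}_p\le2$,
\begin{equation}\label{eq:key}
e_p(t)\le\kappa_n(2+r)\quad\text{for every $p$},\qquad
e_p(t)\le\kappa_n^*(1+r)^2\quad\text{for $p=+\infty$}.
\end{equation}
Suppose that the sequence in one of these bounds tends to $0$. Choose a
continuous function $K(t)$ that decreases strictly to $0$ and dominates its term
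of index $\floor{t/2}$. The geometric mean of \eqref{eq:key} and $e_p(t)\le r$
gives UGAS:
\begin{equation}\label{eq:beta}
e_p(t)\le(2+r)\sqrt{rK(t)}.
\end{equation}

(a) Each orbit defines a solution by $g_n\equiv x_n$, which proves necessity.
Sufficiency is dominated convergence, since $\abs{g_n}\le\abs{g_0}$.

(b) For every $r>0$ one has $\kappa_n^*\le\max(\omega_n(r),1/r)$. So the
condition on $\omega_n$ gives $\kappa_n^*\to0$, hence UGAS, hence strong
stability. If the condition fails, there are $r,\varepsilon>0$ and orbits
$(x^k_n)_n$ with $\abs{x_0^k}\le r$ and $\abs{x_k^k}\ge\varepsilon$. For
disjoint nondegenerate intervals $A_k$, the functions
$g_n=\sum_k x_n^k\chi_{A_k}$ define a solution in $\X_\infty$ with
$\norm{g_n}_\infty\ge\varepsilon$ for all $n$.

(c) If $\kappa_n\to0$, use \eqref{eq:beta}. Conversely, assume UGAS with rate
$\beta$. Given an orbit, take $g_n=x_n\chi_A$, where $A$ is an interval of
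length $(1+\abs{x_0})^{-p}$. Then $\norm{g_n}_p=\abs{x_n}/(1+\abs{x_0})$ and
$\norm{g_0}_p\le1$. Therefore $\kappa_n\le\beta(1,2n)\to0$.

Applying (H6) $n$ times shows that, for fixed $n$,
\begin{equation}\label{eq:tall}
\abs{x_n}/\abs{x_0}\to1\quad\text{as $\abs{x_0}\to+\infty$, uniformly over
orbits}.
\end{equation}
So $\kappa_n=1$ for all $n$ under (H6).

Under (H8), induction gives $\abs{x_j}\le\max(M,\theta^j\abs{x_0})$. Let
$k\ge0$ be the least integer with $\theta^k\abs{x_0}\le M$. Then
$\abs{x_k}\le M$ and $\theta^{k-1}(1+\abs{x_0})\ge1$. If $k\le n$, we get
$\abs{x_n}\le\omega_{n-k}(M)$. If $k>n$, we get
$\abs{x_n}\le\theta^n\abs{x_0}$. As $\omega_0(M)=M\ge1$, it follows that
\begin{equation}\label{eq:split}
\theta\kappa_n\le\max_{0\le k\le n}\theta^k\omega_{n-k}(M)
\le\max\bigl(\omega_{\floor{n/2}}(M),M\theta^{n/2}\bigr).
\end{equation}
By (b), this tends to $0$ when \eqref{eq:wave} is UGAS in $\X_\infty$.

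(d) If $S^{[2]}$ is not strict, some orbit has
$\abs{x_0}=\abs{x_1}=\abs{x_2}>0$. Two of these three terms coincide, which
produces a nonzero periodic orbit and excludes strong stability.

Let $L=\lim_n\omega_n(r)$. From $\omega_{n+2}(r)\le\omega_2(\omega_n(r))$ we
get $L\le\rho(L)$. The condition on $\rho$ thus forces $L=0$, and (a) and (b)
apply. Finally, let $r>0$. If the graph of $S^{[2]}$ is closed, compactness
gives $\abs x\le r$ and $y\in S^{[2]}(x)$ with $\abs y=\rho(r)$. Strictness then
gives $\rho(r)<r$.
\end{proof}

\subsection{Decay rates and their optimality}

\subsubsection{Decay rates for real iterated sequences}

Let $\xi_0>0$ and $\xi_n=Q^{[n]}(\xi_0)$, a sequence that decreases to $0$. By
\eqref{eq:Q}, there are $w_n\downarrow0$ with
\begin{equation}\label{eq:param}
\sqrt2\,\xi_n=w_n+q(w_n),\qquad \sqrt2\,\xi_{n+1}=w_n-q(w_n),\qquad
\ln\frac{\xi_n}{\xi_{n+1}}=2\artanh\frac{q(w_n)}{w_n}.
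\end{equation}
These identities give the three regimes of \cite[Proposition~46]{CMM}.

\begin{proposition}\label{prop:rates}
\leavevmode
\begin{enumerate}
\item Let $q'(0)=0$, $\bar q(\xi)=\sqrt2\,q(\sqrt2\,\xi)$, and
$F(\zeta)=\int_\zeta^{\xi_0}d\xi/\bar q(\xi)$. Then $F(\xi_n)\sim n$. If
$F(\zeta)\bar q(\zeta)\le C\zeta$ on $(0,\xi_0]$, then $\xi_n\sim F^{-1}(n)$.
\item Let $q'(0)\in(0,1)$ and $\lambda=2\artanh q'(0)$. Then
$\ln\xi_n\sim-\lambda n$. If $\sum_k\psi(e^{-\lambda k/2})<+\infty$, where
$\psi(r)=\sup_{0<w\le r}\abs{q(w)/w-q'(0)}$, then $\xi_n\asymp e^{-\lambda n}$.
\item Let $q'(0)=1$. Then $(\ln\xi_n)/n\to-\infty$. If
$w-q(w)\le C2^{-\alpha/2}w^{1+\alpha}$ near $0$, with $C,\alpha>0$, then
$\xi_n\le C^{-1/\alpha}e^{-c(1+\alpha)^n}$ for some $c>0$ and all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:param}, $F(\xi_{n+1})-F(\xi_n)$ is the mean value of
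$q(w_n)/q(u)$ over $\abs{u-w_n}\le q(w_n)$. On that interval,
$\abs{q(u)-q(w_n)}\le q(w_n)\max_{[0,2w_n]}\abs{q'}=o(q(w_n))$. So the
increments tend to $1$, and $F(\xi_n)\sim n$. The additional hypothesis says
that $\abs{(\ln F^{-1})'(\tau)}\le C/\tau$. Hence
$\abs{\ln(\xi_n/F^{-1}(n))}\le C\abs{\ln(F(\xi_n)/n)}\to0$.

(b) Summing the last identity in \eqref{eq:param} gives
$\ln\xi_n\sim-\lambda n$. Thus $w_n\le e^{-\lambda n/2}$ for large $n$, and
$\ln(\xi_n/\xi_{n+1})-\lambda=O(\psi(e^{-\lambda n/2}))$. Sum once more.

(c) Here $\ln(\xi_n/\xi_{n+1})\to+\infty$. Under the additional hypothesis,
$w_n\le\sqrt2\,\xi_n$ gives
$C^{1/\alpha}\xi_{n+1}\le(C^{1/\alpha}\xi_n)^{1+\alpha}$ for large $n$. Iterate
this from an index at which $C^{1/\alpha}\xi_n<1$.
\end{proof}

\subsubsection{Decay rates for solutions}

\begin{theorem}\label{th:decay}
Let $\Sigma$ be a damping set and $p\in[1,+\infty]$. Write $n=\floor{t/2}$ and
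$\xi_j=Q^{[j]}(r_0)$.
\begin{enumerate}
\item Under \textup{(H9)}, if $e_\infty(0)\le r_0$, then
$e_p(t)\le\norm{Q^{[n]}(\abs{g_0})}_p$. In particular,
$e_\infty(t)\le Q^{[n]}(e_\infty(0))$.
\item Assume \textup{(H8)}, \textup{(H9)}, and UGAS in $\X_\infty$. There is
$C$ such that every solution satisfies
\[
e_p(t)\le C(2+e_p(0))\,\eta_n,\qquad
\eta_n=\max_{0\le k\le n}\theta^k\xi_{n-k}.
\]
\item Assume \textup{(H10)} and $g_0\ne0$. Suppose that
$\meas\{0<\abs{g_0}\le r_0\}>0$, or that $0\notin S(x)$ for all $x\ne0$. Then
$e_p(t)\ge C_1Q^{[n]}(C_2)$ for some $C_1,C_2>0$ and all $t\ge0$.
\item If the hypotheses of \textup{(b)} and \textup{(c)} hold with the same $q$,
and $q'(0)=0$, then $e_p(t)\asymp Q^{[n]}(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Since $Q$ is increasing, $\abs{g_n}\le Q^{[n]}(\abs{g_0})$ a.e.

(b) Choose $j$ with $\omega_j(M)\le r_0$. If $n-k\ge j$, then
$\theta^k\omega_{n-k}(M)\le\theta^k\xi_{n-k-j}\le\theta^{-j}\eta_n$. Otherwise,
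$\theta^k\omega_{n-k}(M)\le M\theta^{n-j}\le M\theta^{-j}\eta_n/r_0$. Insert
these bounds in \eqref{eq:split} and use \eqref{eq:key}.

(c) In both cases, the orbit $(g_j(s))_j$ never vanishes for a set of $s$ of
positive measure. Such an orbit satisfies $\abs{x_j}\ge Q^{[j]}(\varepsilon)$
for all $j$, where $\varepsilon>0$ is the modulus of its first term in
$[-r_0,r_0]$, or $\varepsilon=r_0$ if there is none. By countable additivity, a
single $\varepsilon>0$ works on a set $E$ of positive measure. So
$e_p(t)\ge\norm{g_{n+1}}_p\ge(\meas E)^{1/p}Q^{[n]}(Q(\varepsilon))$.

(d) By \eqref{eq:param}, $\xi_{j+1}/\xi_j\to1$. Thus $\theta^{-j}\xi_j$
eventually increases to $+\infty$, and $\eta_n=\xi_n$ for large $n$. Given
$c>0$, monotonicity of $Q$ provides $j$ with
$\xi_{n+j}\le Q^{[n]}(c)\le\xi_{n-j}$ for $n\ge j$, so $Q^{[n]}(c)\sim\xi_n$.
Now combine (b) and (c).
\end{proof}

\begin{remark}
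In \cite[Corollary~54]{CMM}, the two sector conditions together cover $\Sigma$.
Then $\rho(r)\le\max(\theta r,Q(r))<r$, so UGAS in $\X_\infty$ is automatic by
Theorem~\ref{th:main}, and (d) applies.
\end{remark}

\subsection{Arbitrarily slow convergence}

The saturation hypothesis of \cite[Theorem~59]{CMM} is that
$\min(\abs u,\abs v)$ is bounded on $\Sigma$. It implies (H6) by \eqref{eq:UV},
so the following statement contains that theorem.

\begin{theorem}\label{th:slow}
Let $\Sigma$ be a damping set satisfying \textup{(H6)}, let $p<+\infty$, and let
$\varphi:\R_+\to(0,+\infty)$ decrease to $0$. There are data in $\X_p$ all of
whose solutions satisfy $e_p(t)\ge\varphi(t)$ for every $t\ge0$.
\end{theorem}

\begin{proof}
Choose integers $0=n_0<n_1<\cdots$ with $\varphi(2n_k)\le2^{-k}\varphi(0)$, and
put $m_k=2^{2-k}\varphi(0)$ for $k\ge1$. By \eqref{eq:tall}, there is
$h_k\ge2^km_k$ such that all orbits from $h_k$ satisfy $\abs{x_{n_k}}\ge h_k/2$.
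Take disjoint intervals $A_k$ of lengths $(m_k/h_k)^p\le2^{-k}$, and let
$g_0=\sum_kh_k\chi_{A_k}$. Then $\norm{g_0}_p\le\sum_km_k<+\infty$. For
$2n_{k-1}\le t\le2n_k$,
\[
e_p(t)\ge\norm{g_{n_k}\chi_{A_k}}_p\ge m_k/2\ge\varphi(2n_{k-1})\ge\varphi(t).
\qedhere
\]
\end{proof}

\section{Boundary perturbations}\label{sec:iss}

Replace $\Sigma$ by $\Sigma+d(t)$ in \eqref{eq:wave}, where
$d\in L^p_{\rm loc}(\R_+,\R^2)$. Put
\[
\delta_n(s)=\abs{d(s+2n+1)},\qquad
\mu(r)=\lim_{\eta\downarrow0}\omega_1(r+\eta),\qquad
m(a)=\inf_{r\ge a}\,(r-\mu(r)).
\]
The function $\mu$ is nondecreasing and upper semicontinuous. The following
statement is \cite[Theorem~63]{CMM}.

\begin{theorem}\label{th:iss}
Let $\Sigma$ be a damping set with $\mu(r)<r$ for all $r>0$, and let
$p\in[1,+\infty]$.
\begin{enumerate}
\item Every solution satisfies $e_p(t)\to0$ in each of the following cases:
\textup{(i)} $p<+\infty$ and $\sum_n\delta_n\in\Y_p$;
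\textup{(ii)} $d(t)\to0$ and $m(a)>0$ for all $a>0$.
\item Suppose that $p=+\infty$ and $r-\mu(r)\to+\infty$ as $r\to+\infty$, or
that $p<+\infty$ and \textup{(H8)} holds. There are $\beta\in\mathcal{KL}$ and
$\gamma\in\mathcal K$ such that, for every $d\in L^p(\R_+,\R^2)$ and every
solution,
\[
e_p(t)\le\beta(e_p(0),t)+\gamma(\norm{d}_{L^p}),\qquad t\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The computation in Proposition~\ref{prop:red} now gives
$(g_n(s),g_{n+1}(s))\in R\Sigma+Rd(s+2n+1)$. Hence, almost everywhere,
\begin{equation}\label{eq:pert}
\abs{g_{n+1}}\le\mu(\abs{g_n}+\delta_n)+\delta_n
\le\abs{g_n}-m(\abs{g_n})+2\delta_n.
\end{equation}
With $a_n=\norm{g_n}_p$, we also have $e_p(t)\le a_n+a_{n+1}$ for
$n=\floor{t/2}$.

(a) In case (i), $\abs{g_n}-2\sum_{k<n}\delta_k$ is nonincreasing and bounded
below for a.e.\ $s$. So $\abs{g_n(s)}$ has a limit $L$. By \eqref{eq:pert},
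$L\le\mu(L)$, whence $L=0$. The convergence is dominated by
$\abs{g_0}+2\sum_k\delta_k$.

In case (ii), fix $\varepsilon>0$ and choose $j$ with
$\delta_n\le m(\varepsilon)/4\le\varepsilon/4$ for $n\ge j$. Induction on
\eqref{eq:pert} gives
$\abs{g_n}\le\max(2\varepsilon,\abs{g_j}-(n-j)m(\varepsilon)/2)$. The positive
part of the second term tends to $0$ in $\Y_p$, so
$\limsup a_n\le4\varepsilon$.

(b) Let $D=\norm{d}_{L^p}$. We claim that
\begin{equation}\label{eq:scalar}
a_{n+1}\le a_n-b(a_n)+2D,
\end{equation}
where $b$ depends only on $\Sigma$, is nondecreasing and unbounded, and
satisfies $b(0)=0$ and $0<b(a)\le a$ for $a>0$. For $p=+\infty$, take $b=m$ and
use $a_{n+1}\le\mu(a_n+D)+D$. Here $m(a)>0$ because $r-\mu(r)$ is positive,
lower semicontinuous, and tends to $+\infty$.

For $p<+\infty$, let $\vartheta(\varepsilon)=\sup_{r\ge\varepsilon}\mu(r)/r$.
This number is less than $1$, by upper semicontinuity and
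$\mu(r)\le\max(M,\theta r)$. For all $r\ge0$,
$\mu(r)\le\vartheta(\varepsilon)r+(1-\vartheta(\varepsilon))\varepsilon$. Taking
norms in \eqref{eq:pert} gives
\[
a_{n+1}\le\vartheta(\varepsilon)a_n+2(1-\vartheta(\varepsilon))\varepsilon+2D.
\]
The choice $\varepsilon=a_n/4$ proves \eqref{eq:scalar} with
$b(a)=(1-\vartheta(a/4))a/2$. If $a_n=0$, then \eqref{eq:scalar} is immediate
from \eqref{eq:pert}.

The function $h(a)=(1+a)^{-1}\int_0^ab$ is of class $\mathcal K_\infty$, and
$h\le b$. Put $\gamma_0(D)=h^{-1}(4D)+2D$. If $h(a_n)\ge4D$, then
$a_{n+1}\le a_n-h(a_n)/2$. Otherwise, $a_{n+1}\le\gamma_0(D)$. So the sequence
never leaves $[0,\gamma_0(D)]$ once it has entered. If $a_n>\gamma_0(D)$, each
earlier step has therefore decreased it by at least $h(a_n)/2$, and
$a_n+nh(a_n)/2\le a_0$. When $n\ge\floor{t/2}$, this yields
$a_n+th(a_n)/4\le2a_0$, because $h(a_n)\le a_0$. The estimate follows with
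\[
\beta(r,t)=2\bigl(\mathrm{Id}+\tfrac t4h\bigr)^{-1}(2r),\qquad\gamma=2\gamma_0.
\qedhere
\]
\end{proof}

\appendix

\section{An optimal decay rate}

The next statement is the theorem of \cite[Appendix~B]{CMM}. Together with
Theorem~\ref{th:decay}(d), it gives the rate left open in \cite{Alabau}.

\begin{theorem}\label{th:log}
Suppose that $q(w)=w/(-\ln w)^\alpha$ for small $w>0$, where $\alpha>0$, and let
$N=\floor{1/(2\alpha)}$. There are real numbers $c_0,\dots,c_N$, depending only
on $\alpha$, with $c_0=(2(\alpha+1))^{1/(\alpha+1)}$, such that for every
$\xi_0>0$,
\[
Q^{[n]}(\xi_0)\sim\frac1{\sqrt2}
\exp\Bigl(-\sum_{k=0}^Nc_k\,n^{\frac{1-2\alpha k}{\alpha+1}}\Bigr).
\]
\end{theorem}

\begin{proof}
We must determine $u_n=-\ln(\sqrt2\,\xi_n)$ up to $o(1)$. For large $n$, put
$\sigma_n=q(w_n)/w_n$. By \eqref{eq:param},
$\sigma_n=(u_n+\ln(1+\sigma_n))^{-\alpha}$. So $\sigma_n\le u_n^{-\alpha}$, and
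then $\sigma_n=u_n^{-\alpha}(1+O(u_n^{-\alpha-1}))$. With
$v(u)=2\artanh(u^{-\alpha})$, the last identity in \eqref{eq:param} becomes
\[
u_{n+1}-u_n=v(u_n)\bigl(1+O(u_n^{-\alpha-1})\bigr).
\]
Let $H(u)=\int_2^uds/v(s)$. Since $v'(u)/v(u)=O(1/u)$ and
$u_{n+1}-u_n=O(u_n^{-\alpha})$, the relative variation of $v$ on
$[u_n,u_{n+1}]$ is $O(u_n^{-\alpha-1})$. Thus
\[
H(u_{n+1})-H(u_n)=1+O(u_n^{-\alpha-1}).
\]
As $H(u)\sim u^{\alpha+1}/(2(\alpha+1))$, summation first gives
$u_n\sim T_n:=c_0n^{1/(\alpha+1)}$. The error term is then $O(1/n)$, and a
second summation gives $H(u_n)=n+O(\ln n)=n+o(T_n^\alpha)$.

The function $\sigma/\artanh\sigma$ is even and analytic near $0$, and
$2\alpha N\le1<2\alpha(N+1)$. Expanding $1/v$ and integrating therefore yields
\[
2(\alpha+1)H(u)=u^{\alpha+1}P(u^{-2\alpha})+o(u^\alpha),
\]
for a polynomial $P$ with $P(0)=1$. Set
$\tau(u)=uP(u^{-2\alpha})^{1/(\alpha+1)}$. We have shown that
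$\tau(u_n)^{\alpha+1}=T_n^{\alpha+1}+o(T_n^\alpha)$, that is,
$\tau(u_n)=T_n+o(1)$.

It remains to invert $\tau$. With $Z=u^{-2\alpha}$, one has
$\tau^{-2\alpha}=ZP(Z)^{-2\alpha/(\alpha+1)}$. The right side is analytic in
$Z$, with derivative $1$ at $0$. By the inverse function theorem, $Z$ is an
analytic function of $\tau^{-2\alpha}$ near $0$, and so is
$u/\tau=P(Z)^{-1/(\alpha+1)}$. Hence
\[
u=\sum_{k=0}^N\phi_k\tau^{1-2\alpha k}+o(1)\quad\text{as }u\to+\infty,
\qquad\phi_0=1.
\]
Each power in the sum has a bounded derivative on $[1,+\infty)$, so
$\tau(u_n)$ may be replaced by $T_n$ at the cost of $o(1)$. This proves the
formula with $c_k=\phi_kc_0^{1-2\alpha k}$.
\end{proof}

\end{document}
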